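\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}

\title[The thermodynamic limit of Betti numbers]{The thermodynamic limit of the Betti numbers of hard squares and hard cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Betti numbers of the configuration space of $n$ labeled hard unit cubes in a box have a thermodynamic limit, in every dimension $d\ge2$. Let the volume $V$ of the box and the homological degree $j$ grow so that $(n/V,j/V)\to(x,y)$. Outside a convex region of the $(x,y)$-plane the homology is eventually zero. Inside it the Betti number is $n!\,e^{s(x,y)V+o(V)}$, where $s$ is a concave function. For squares this proves the conjecture of Alpert, Kahle, and MacPherson on second-order asymptotics, and it shows that a sharp threshold separates the homological liquid and solid regimes at every density. We also show that the associated pressure exists and is not analytic.
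\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Phases of matter are properties of large systems. For $n$ hard particles in a container, divide the volume of the configuration space by $n!$, take the logarithm, and divide by the volume of the container. A classical theorem says that at fixed density the result converges to a concave function of the density \cite{Ruelle}. This function is the entropy, and a phase transition is a singularity of the corresponding pressure \cite{YL}.

Diaconis \cite{Diaconis} asked about the topology of the same space, and in particular about its Betti numbers. Physicists have proposed the exponential growth rate of Betti numbers as a topological counterpart of entropy, and have studied it in mean-field models; see \cite{Kastner,FF}. For short-range interactions, the first difficulty is to show that the growth rate exists. The classical proof uses the fact that discarding configurations decreases volume, and Betti numbers have no such monotonicity. Indeed, topological invariants of lattice models can depend on the arithmetic of the side lengths, as Jonsson \cite{Jonsson} showed for independence complexes of toroidal grids. For independence complexes of some other lattices, Adamaszek \cite{Adamaszek} proved exponential upper and lower bounds on the total Betti number.

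Alpert, Kahle, and MacPherson \cite{AKM21} introduced a homological version of the phase diagram. A choice of container, particle number, and degree is \emph{solid} if the homology vanishes. It is \emph{gas} if the inclusion into the configuration space of points is an isomorphism on homology in that degree, and it is \emph{liquid} in the remaining cases.

Consider the space $C(n;p,q)$ of $n$ labeled unit squares in a $p$ by $q$ rectangle, with $p\le q$. Alpert, Bauer, Kahle, MacPherson, and Spendlove \cite{ABKMS} gave a cubical model for it, and proved that $H_j[C(n;p,q)]=0$ unless $j\le\min\{n,\,pq-n,\,pq/3\}$. Let $\mathcal R$ be the convex hull of $(0,0)$, $(1,0)$, and the points $(\frac3{4k},\frac3{4k}-\frac1{2k^2})$ for $k\ge1$. The main theorem of \cite{AKM24} states that if $p\to\infty$ and $(\frac n{pq},\frac j{pq})$ converges to an interior point $(x,y)$ of $\mathcal R$, then
\begin{equation}\label{eq:akm}
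\log\dim H_j[C(n;p,q)]=(1+o(1))\,n\log n .
\end{equation}
The leading term records only the labels. The dependence on $x$ and $y$ lies in the next term, which is the analogue of entropy, and \cite[\S6, item (3)]{AKM24} conjectures that this term is $C_{x,y}\,n+o(n)$ for a constant $C_{x,y}$. Later work has concentrated on low degrees. Gonz\'alez, Kahle, and Wawrykow \cite{GKW} gave sufficient conditions for the gas regime when $j\le p-2$, and Pham, Wawrykow, and Zweiback \cite{PWZ} computed the first homology of the unordered spaces.

We prove the conjecture, for cubes of any dimension, and we extend it from $\mathcal R$ to the whole plane apart from one convex curve. Fix $d\ge2$ and a coefficient field. A \textit{\textbf{box}} is a product $B\subset\mathbb R^d$ of closed intervals with integer endpoints, and $\abs B$ is its volume. Let $C(n;B)$ be the space of tuples $(u_1,\dots,u_n)$ such that the axis-parallel unit cubes centered at the $u_k$ lie in $B$ and have disjoint interiors.

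\begin{theorem}\label{thm:main}
There are a compact convex set $\F\subseteq[0,1]^2$ with nonempty interior and a concave function $s\colon\inter\F\to\mathbb R$ with the following property. Let $B_i$ be boxes whose shortest sides tend to infinity, and suppose that $n_i/\abs{B_i}\to x$ and $j_i/\abs{B_i}\to y$.
\begin{enumerate}
\item[(a)] If $(x,y)\in\inter\F$, then
\[\log\dim H_{j_i}[C(n_i;B_i)]=\log n_i!+s(x,y)\abs{B_i}+o(\abs{B_i}).\]
\item[(b)] If $(x,y)\notin\F$, then $H_{j_i}[C(n_i;B_i)]=0$ for all large $i$.
\end{enumerate}
\end{theorem}

The empty box and the full box show that $\F$ contains $(0,0)$ and $(1,0)$. So $\F$ is the region under the graph of a concave function that is positive on $(0,1)$. At each density there is thus a single critical degree. Above it the homology vanishes, and at every positive $y$ below it the Betti numbers are within an exponential factor of $n!$. Nothing depends on the proportions of the boxes or on the arithmetic of their sides.

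\begin{corollary}\label{cor:squares}
Let $d=2$. Then $\mathcal R\subseteq\F$, and the conjecture of \cite{AKM24} holds on all of $\inter\F$, with $C_{x,y}=s(x,y)/x-1$. Sequences converging to a point of $\inter\F$ are eventually liquid, and sequences converging to a point outside $\F$ are eventually solid.
\end{corollary}

\begin{proof}
By \eqref{eq:akm} and part (b), the interior of $\mathcal R$ lies in $\F$. The value of $C_{x,y}$ comes from part (a) and Stirling's formula. Homology vanishes for $j>n$, so part (a) forces $y<x$ on $\inter\F$. The configuration space of $n$ points in the plane has Poincar\'e polynomial $\prod_{k<n}(1+kt)$ \cite{Arnold}. Its $j$th Betti number is therefore at most $2^nn^j$, which is eventually smaller than the Betti number in part (a).
\end{proof}

There is also a grand canonical statement. For $z,t>0$, let
\[P_B(z,t)=\sum_{n,j\ge0}\frac{\dim H_j[C(n;B)]}{n!}\,z^nt^j .\]

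\begin{theorem}\label{thm:pressure}
As the shortest side of $B$ tends to infinity, $\abs B^{-1}\log P_B(z,t)$ converges to
\[\Phi(z,t)=\sup_{(x,y)\in\inter\F}\bigl(s(x,y)+x\log z+y\log t\bigr).\]
For each $t$ there is a $z_c\in(0,1]$ such that $\Phi(z,t)=0$ for $z\le z_c$ and $\Phi(z,t)>0$ for $z>z_c$. In particular, $\Phi$ is not analytic.
\end{theorem}

So the homological pressure has a phase transition in the sense of Yang and Lee. We make no claim about its relation to freezing in the usual sense. We do not find $\F$ or $s$ in closed form, but we describe both through the homology of explicit finite complexes, and these compute $\Phi$ with an explicit rate of convergence.

The proof follows the classical scheme of cutting a large box into small rooms and gluing the rooms back together \cite{Ruelle}. Cutting gives an upper bound in terms of rooms with ragged walls. Gluing gives a lower bound in terms of a relative homology, in which the outermost layer of each room is required to be occupied. We call such a room \emph{fenced}. This word, and the plan of assembling tiles and permuting their labels, are adapted from \cite{AKM24}, whose tiles are particular tori rather than entire chain complexes. The main new step is Proposition~\ref{prop:fence}: every ragged room can be replaced by a fenced room at a cost that is exponential only in its surface area.

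Section~\ref{sec:warmup} illustrates the gluing in a small case, and Section~\ref{sec:glue} carries it out in general. Section~\ref{sec:fence} builds the fences. Section~\ref{sec:proof} combines the two bounds, and Section~\ref{sec:open} lists some questions that remain.

\section{Warm-up theorem}\label{sec:warmup}

The following statement shows that the second-order term can be positive. The argument in this section is informal; a proof follows Lemma~\ref{lem:glue}.

\begin{theorem}\label{thm:warmup}
There is a $c>0$ such that for all large $p$ and $q$, there are $n$ and $j$ with $\dim H_j[C(n;p,q)]\ge e^{cpq}\,n!$.
\end{theorem}

\subsection{Relative cycles}
Mark well-separated $2$ by $2$ rooms on the board, and fill every other grid square with a piece. A room can be partitioned into rectangles in eight ways. Put one piece in each rectangle and let it slide there. This gives a cube of configurations. It is dual to a cocycle, because every grid square is in use and so no piece has a further direction in which to move. It is only a relative cycle, because on each of its facets some grid square of the room has been vacated.

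\subsection{Closing up the cycles}
Give each of the four grid squares of the room its own lane through the surrounding pieces, ending in a $2$ by $2$ block. When the square is vacated, the hole can travel down the lane, around the block, and back. As in the 15 puzzle \cite{JS}, this performs a $3$-cycle $g$ on the labels. So if $\phi$ is a labeling of the lane, then the $0$-cycle $g\phi-\phi$ becomes a boundary as soon as the square is vacant. Multiply the relative cycle by one such $0$-cycle for each lane. Its boundary can now be filled in, and the resulting cycle still pairs nontrivially with the cocycle.

\subsection{Counting}
The differences $g\phi-\phi$ span two thirds of the space of labelings. Each room therefore multiplies the number of independent classes, measured relative to $n!$, by $8\cdot(2/3)^4>1$. The number of rooms is proportional to $pq$, and there are only polynomially many pairs $(n,j)$.

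The main theorem says, in effect, that this construction accounts for the exponential growth rate of all the homology once we allow large rooms.

\section{Permutation families from fenced rooms}\label{sec:glue}

Implied constants depend only on $d$.

\subsection{The cubical complex}
A \textit{\textbf{site}} is a point of $(\mathbb Z+\frac12)^d$. We also write $B$ for the set of sites in a box $B$. Two sites are \textit{\textbf{neighbors}} if their distance is $1$. A \textit{\textbf{brick}} is a product of $d$ sets, each consisting of one half-integer or two consecutive ones, and its dimension is the number of two-element factors.

An \textit{\textbf{arrangement}} in a finite set $\Omega$ of sites is a tuple $(Q_1,\dots,Q_n)$ of disjoint bricks in $\Omega$. It \emph{covers} the sites in its bricks. We identify it with the cube $\prod_k\conv Q_k$, whose facets are obtained by replacing one brick with one of its halves. These cubes form a complex $X(n;\Omega)$. It is a discretized configuration space in the sense of Abrams \cite{Abrams}. For $d=2$ the next lemma follows from \cite[Theorem 3.5]{ABKMS}.

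\begin{lemma}\label{lem:model}
The inclusion $X(n;B)\subseteq C(n;B)$ is an isomorphism on homology.
\end{lemma}

\begin{proof}
Call an inequality $u_k^i-u_l^i\ge1$ between the $i$th coordinates of two centers a \emph{separation}. For a set $I$ of separations, let $C_I$ be the convex polytope of tuples of unit cubes in $B$ that satisfy them. Let $X_I$ be the union of the cells $\prod_k\conv Q_k$ contained in $C_I$. As $I$ ranges over the sets with one separation for each pair of labels, the $C_I$ cover $C(n;B)$ and the $X_I$ cover $X(n;B)$. Intersections correspond to unions of the sets $I$. By Mayer--Vietoris, it suffices to show that $X_I$ is contractible whenever $C_I$ is nonempty.

In that case $C_I$ has a coordinatewise least point, and its coordinates are half-integers. Lower the $dn$ coordinates to their values at this point, one at a time, in increasing order of those values. When a coordinate moves, each coordinate that it must exceed is already at its final value. So the homotopy stays in $X_I$.
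\end{proof}

\subsection{Fenced complexes}
Let $K(\Omega)$ be the direct sum over $n\ge0$ of the cellular chain complexes of $X(n;\Omega)$. For $S\subseteq\Omega$, the arrangements that fail to cover all of $S$ span a subcomplex. Let $K(\Omega;S)$ be the quotient. Its basis consists of the arrangements that cover $S$, and we call $S$ the \textit{\textbf{fence}}. For a complex $K=\bigoplus_nK_n$ graded by the number of bricks, set
\[P(K)=\sum_{n,j}\frac{\dim H_j(K_n)}{n!}\,z^nt^j,\qquad[\Omega;S]=P(K(\Omega;S)),\qquad[\Omega]=[\Omega;\emptyset].\]
Lemma~\ref{lem:model} says that $P_B=[B]$. Unless we mention coefficients, inequalities between these expressions are numerical and hold for all $z,t>0$. Put
\[\theta=\max\{z,z^{-1},t,t^{-1}\}.\]
We write $\Omega+v$ and $\Omega-v$ for adding and removing a site. We use three rules.

\smallskip
\emph{(R1) Exact sequences.} If $0\to K'\to K\to K''\to0$ is exact, then
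\[P(K)\le P(K')+P(K'')\quad\text{and}\quad P(K')\le P(K)+\theta P(K'').\]
Thus $P$ of a filtered complex is at most $P$ of its associated graded complex. In particular, for $v\in\Omega\setminus S$,
\begin{equation}\label{eq:split}
[\Omega;S]\le[\Omega-v;S]+[\Omega;S+v].
\end{equation}

\emph{(R2) Labels.} Adjoining a fixed new brick of dimension $k$ to every arrangement, with all possible choices of label, multiplies $P$ by $zt^k$. If no brick meets both $\Omega$ and $\Omega'$, then $[\Omega\cup\Omega';S\cup S']=[\Omega;S]\,[\Omega';S']$. Both facts follow from the K\"unneth formula, since the division by $n!$ absorbs the number of ways to distribute the labels.

\smallskip
\emph{(R3) Direct summands.} The bricks of an arrangement covering $S$ partition $S$. Halving a brick either preserves this partition or uncovers a site of $S$. So $K(\Omega;S)$ is a direct sum of subcomplexes, one for each partition. Moreover, if $\{v\}$ is a part and all neighbors of $v$ in $\Omega$ lie in $S$, then $\{v\}$ is itself a brick of the arrangement.

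\smallskip
We also need a standard fact about iterated mapping cones. Let $J$ be the complex with basis $\zeta$ in degree $0$ and $\gamma$ in degree $1$, where $\partial\gamma=\zeta$.

\begin{lemma}\label{lem:cone}
Let $K$ be a finite chain complex with a basis, and let $K^1,\dots,K^m$ be subcomplexes spanned by subsets of the basis. Let $T\subseteq K\otimes J^{\otimes m}$ be spanned by the basis elements $\sigma\otimes\epsilon_1\otimes\dots\otimes\epsilon_m$ such that $\sigma\in K^i$ whenever $\epsilon_i=\gamma$. Then the map $T\to K/\sum_iK^i$ that sends $\sigma\otimes\zeta^{\otimes m}$ to $\sigma$, and the other basis elements to zero, is an isomorphism on homology.
\end{lemma}

\begin{proof}
Filter both sides by the degree of $\sigma$. In the associated graded complex of $T$, each $\sigma$ contributes a tensor power of $J$, with one factor for each $K^i$ containing $\sigma$. This is acyclic unless $\sigma$ lies in no $K^i$.
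\end{proof}

\subsection{Rooms, tiles, and lanes}
The \textit{\textbf{level}} of a point $v$ is
\[\ell(v)=\max_{i<d}\abs{v_i}+\abs{v_d}.\]
Sites have positive integer levels, and the levels of neighbors differ by at most $1$. Let $D_r$ be the set of sites of level at most $r$, and let $L_r$ be its \textit{\textbf{rim}}, the set of sites of level $r$. Then $\abs{L_r}=2^dr^{d-1}$. For $d=2$, the set $D_r$ is an Aztec diamond. The fenced rooms that we use are
\[W_r=K(D_r;L_r),\qquad Z_r=P(W_r).\]

Put $R=r+2\lceil\sqrt r\,\rceil+2$. An \textit{\textbf{$r$-tile}} is an image of the bipyramid $\{\ell\le R\}\subset\mathbb R^d$ under a permutation of coordinates and an integer translation. It comes with a copy of $D_r$, called its \textit{\textbf{room}}. Its volume $A_r=(2R)^d/d$ satisfies
\begin{equation}\label{eq:volume}
\abs{D_r}\le A_r\le\abs{D_r}+O(r^{d-1/2}).
\end{equation}
The $r$-tiles can fill $\mathbb R^d$: take a grid of cubes of side $2R$, and join each facet to the centers of its two adjacent cubes. Consequently, a box with shortest side $p$ contains $m$ $r$-tiles with disjoint interiors, where
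\begin{equation}\label{eq:pack}
(1-O(r/p))\abs B\le mA_r\le\abs B .
\end{equation}

The sloping sides of $D_r$ leave room for the lanes to spread out.

\begin{lemma}\label{lem:lanes}
There are pairwise disjoint connected sets $G_v\subseteq D_{R-1}\setminus D_r$, indexed by $v\in L_r$, such that $G_v$ contains a neighbor of $v$ and a two-dimensional brick.
\end{lemma}

\begin{proof}
For each $v$, choose $i<d$ with $\abs{v_i}$ maximal. The lane $G_v$ will lie in the plane through $v$ with directions $e_i,e_d$, in the same quadrant as $v$. Its $i$th coordinates will be larger in absolute value than $v_i$. Any site of the lane then determines $i$, the plane, and the quadrant, so it suffices to treat one quadrant.

Use integer coordinates $(\abs{u_i}-\frac12,\abs{u_d}-\frac12)$ there, so that the rim sites have the form $(a,r-1-a)$ with $0\le a<r$. Let $\kappa=\lceil\sqrt r\,\rceil$, write $a=\kappa a_1+a_2$ with $0\le a_2<\kappa$, and put
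\[X_a=a+a_1+1,\qquad Y_a=(r-1-a)+(\kappa-1-a_2).\]
Lane $a$ runs along its row from $(a+1,r-1-a)$ to column $X_a$, then along that column to row $Y_a$. It ends with the brick $\{X_a,X_a+1\}\times\{Y_a,Y_a+1\}$. Its levels lie between $r+1$ and $r+2\kappa+1=R-1$.

Suppose that $a<a'$. The initial row of lane $a'$ is below all of lane $a$, and the rest of lane $a'$ lies in columns $X_{a'}$ and $X_{a'}+1$. Since $X_{a'}>X_a$, the lanes can meet only if $X_{a'}=X_a+1$, and then only in the final brick of lane $a$. In that case $a'=a+1$ and $a'_1=a_1$. Hence $Y_{a'}+1=Y_a-1$, and lane $a'$ stops below that brick.
\end{proof}

\subsection{Gluing}

\begin{lemma}\label{lem:glue}
Suppose that $B$ contains tiles with disjoint interiors, whose rooms are copies of $D_{r_1},\dots,D_{r_m}$. Let $\Gamma$ be the set of sites of $B$ that lie in no room. Then each coefficient of $[B]$ is at least the corresponding coefficient of
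\[z^{\abs\Gamma}\prod_{k=1}^m(2/3)^{\abs{L_{r_k}}}Z_{r_k}.\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the union of the rooms and let $S$ be the union of their rims. By (R2), $[\Omega;S]=\prod_kZ_{r_k}$. Fix $n\ge\abs\Gamma$ and $j$, and put $n'=n-\abs\Gamma$.

Let $\psi$ be the quotient map $K(B)\to K(B;\Gamma\cup S)$, followed by the projection onto the summand in which each site of $\Gamma$ is a part by itself. All neighbors in $B$ of a site of $\Gamma$ lie in $\Gamma\cup S$. By (R3), this summand consists of one copy of $K(\Omega;S)_{n'}$ for each injective labeling $\phi\colon\Gamma\to\{1,\dots,n\}$. Its homology in degree $j$ is therefore $Y\otimes H$, where $Y$ has the labelings as a basis and $H=H_j(K(\Omega;S)_{n'})$.

For $v\in S$, suppose that $v$ is vacant and that its lane $G_v$ is full. Move the hole along a shortest path in the lane to the two-dimensional brick, once around that brick, and back along the path. The net effect is a cyclic permutation $g_v$ of the labels on three sites. So for each $\phi$ we get an edge path $\gamma_v$ of arrangements in $G_v+v$, whose boundary is
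\[\zeta_v=g_v\phi|_{G_v}-\phi|_{G_v}.\]

Apply Lemma~\ref{lem:cone} to $K(\Omega)_{n'}$ and its subcomplexes $K(\Omega-v)_{n'}$, for $v\in S$. Map the resulting complex $T$ to $K(B)$ by taking products of cells. Here we substitute $\gamma_v$ and $\zeta_v$ for $\gamma$ and $\zeta$ in the factor indexed by $v$, and we keep the rest of $\Gamma$ filled according to $\phi$. This is a well-defined chain map, because the lanes are disjoint and $\gamma_v$ is used only when $v$ is vacant.

Every edge of $\gamma_v$ has a two-site brick in $G_v+v$, so $\psi$ kills all terms involving some $\gamma_v$. It sends the remaining term for $\sigma$ to $\prod_v(g_v-1)\phi\otimes\sigma$. By Lemma~\ref{lem:cone}, the image of $\psi$ on homology contains $Y'\otimes H$, where $Y'\subseteq Y$ is the image of $\prod_v(g_v-1)$.

The $g_v$ generate a group $(\mathbb Z/3)^S$ that acts freely on labelings. Over any field, $g-1$ has rank $2$ on the group algebra of $\mathbb Z/3=\langle g\rangle$. Thus $\dim Y'=(2/3)^{\abs S}\,n!/n'!$, and
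\[\frac{\dim H_j(K(B)_n)}{n!}\ge(2/3)^{\abs S}\,\frac{\dim H}{n'!}.\qedhere\]
\end{proof}

Since $D_1=L_1$, the complex $W_1$ has zero differential, and its basis consists of the labeled partitions of $D_1$ into bricks. For $d=2$ we get $Z_1=z^4+4z^3t+2z^2t^2+zt^2$. Lemma~\ref{lem:glue} then gives $P_B(1,1)\ge(128/81)^m$, where $m$ is the number of $1$-tiles in \eqref{eq:pack}. As $P_B$ has at most $(\abs B+1)^2$ terms, this proves Theorem~\ref{thm:warmup}.

\section{Building the fences}\label{sec:fence}

Cutting a box will leave rooms of the form $D_r\setminus E$, where $E$ is occupied by bricks that protrude into the room. In this section we compare such rooms with $W_{r+2}$.

\begin{proposition}\label{prop:fence}
Let $E$ be the set of sites of $D_r$ covered by some family of disjoint bricks, none of which is contained in $D_r$. Then
\[[D_r\setminus E]\le(10\,\theta^6)^{\abs{L_{r+2}}}\,Z_{r+2}.\]
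\end{proposition}

We will plant a fence around the equator and extend it toward the poles, one layer at a time. Each extension is a local move with bounded cost.

\subsection{Caps}
Think of $e_d$ as pointing up, and write $v^+=v+e_d$. Neighbors with the same last coordinate are \emph{horizontal} neighbors. A site $w\notin\Omega$ is \textit{\textbf{clear}} for $(\Omega,S)$ if $w^+\notin\Omega$ and every horizontal neighbor of $w$ in $\Omega$ lies in $S$. This condition does not involve the layers below $w$.

\begin{lemma}\label{lem:cap}
Let $U_1,\dots,U_m$ be disjoint subsets of $\Omega\setminus S$ in one horizontal layer, each a single site or a pair of neighbors, and let $U$ be their union. Suppose that $U^+$ is disjoint from $\Omega$ and that each $U_i^+$ contains a clear site. Let $M$ be the quotient of $K(\Omega;S)$ spanned by the arrangements that meet every $U_i$. Then
\[P(M)\le\theta^{\abs U}\,[\Omega\cup U^+;S\cup U^+].\]
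\end{lemma}

\begin{proof}
Use (R3) to take the summand of $K(\Omega\cup U^+;S\cup U^+)$ in which each $U_i^+$ is a part. Consider the brick containing $U_i^+$, and let $w\in U_i^+$ be clear. The brick does not contain $w^+$. It also contains no horizontal neighbor of $w$ outside $U_i^+$, since that neighbor would lie in the fence. So the brick is either $U_i^+$ or $U_i^+\cup U_i$.

The second choice is available exactly when the other bricks miss $U_i$. Its only facet that still covers $U_i^+$ is the first choice, and the first choice has no such facet. Hence, up to signs and the distribution of labels, the summand is the complex $T$ of Lemma~\ref{lem:cone}, where $K=K(\Omega;S)$ and $K^i$ is spanned by the arrangements missing $U_i$. It has $m$ extra bricks, and its degrees are shifted by $\abs U-m$. By Lemma~\ref{lem:cone} and (R2), its value of $P$ is $z^mt^{\abs U-m}P(M)$.
\end{proof}

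\subsection{Advancing the fence}
The key point is that two adjacent fence sites can be covered by two bricks or by one, and both cases are direct summands. The first case tests whether both sites below are covered. The second tests whether at least one is covered. Together they also detect the case in which exactly one is covered.

\begin{lemma}\label{lem:step}
Let $v\in S$, and let $v'$ be a horizontal neighbor of $v$. Suppose that $w=v^+$ and $w'=(v')^+$ are clear for $(\Omega,S)$. Put
\[\Omega'=\Omega\cup\{v',w,w'\},\qquad S'=(S\setminus\{v,v'\})\cup\{w,w'\}.\]
\begin{enumerate}
\item[(a)] If $v'\in S$ or $v'\notin\Omega$, then $[\Omega;S]\le2\theta^3[\Omega';S']$.
\item[(b)] Let $v''\ne v$ be another horizontal neighbor of $v'$, and put $w''=(v'')^+$. If none of $v',v'',w''$ lies in $\Omega$, then
\[[\Omega;S]\le5\theta^4\max\bigl\{[\Omega'+v'';S'],\ [\Omega'+v''+w'';S'+w'']\bigr\}.\]
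\end{enumerate}
\end{lemma}

\begin{proof}
For (a), put $\Omega_1=\Omega\cup\{v'\}$ and $S_0=S\setminus\{v,v'\}$. Let $M_1$ and $M_2$ be the quotients of $K(\Omega_1;S_0)$ spanned by the arrangements that cover, respectively, at least one and both of $v,v'$. Apply Lemma~\ref{lem:cap} once with the single set $\{v,v'\}$, and once with the two sets $\{v\},\{v'\}$. This shows that $P(M_1)$ and $P(M_2)$ are both at most $\theta^2[\Omega';S']$.

If $v'\in S$, then $K(\Omega;S)=M_2$ and we are done. If $v'\notin\Omega$, use the exact sequence
\[0\to K(\Omega_1-v';S_0+v)\oplus K(\Omega_1-v;S_0+v')\to M_1\to M_2\to0.\]
The first summand on the left is $K(\Omega;S)$. By (R1), $[\Omega;S]\le P(M_1)+\theta P(M_2)\le2\theta^3[\Omega';S']$.

For (b), put $\Omega_2=\Omega+v'+v''$, and consider the exact sequence
\[0\to K(\Omega;S)\to K(\Omega_2;S)\to M\to0.\]
By \eqref{eq:split} and two uses of (a),
\[[\Omega_2;S]\le[\Omega+v'';S]+[\Omega_2;S+v']\le4\theta^3[\Omega'+v'';S'].\]
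The quotient $M$ is spanned by the arrangements in $\Omega_2$ that cover $S-v$ and meet both $\{v\}$ and $\{v',v''\}$. Lemma~\ref{lem:cap}, with the clear sites $w$ and $w'$, gives $P(M)\le\theta^3[\Omega'+v''+w'';S'+w'']$. Now apply (R1).
\end{proof}

\begin{figure}[ht]
\[
\begin{array}{ccccc}
\cdot&\cdot&\cdot&\cdot&\ast\\
\cdot&\cdot&\cdot&\ast&\circ\\
\bullet&\bullet&\ast&\circ&\circ
\end{array}
\qquad\longrightarrow\qquad
\begin{array}{ccccc}
\cdot&\cdot&\cdot&\cdot&\ast\\
\cdot&\bullet&\bullet&\ast&\circ\\
\bullet&\circ&\circ&\circ&\circ
\end{array}
\]
\caption{Lemma~\ref{lem:step}(a) on the upper left side of a diamond. A site is marked $\bullet$ if it is in $S$, $\circ$ if it is in $\Omega\setminus S$, $\cdot$ if it is outside $\Omega$, and $\ast$ if it is either in $S$ or outside $\Omega$. The sites $v,v'$ are second and third in the bottom row. After the move, the same pattern appears one row higher.}
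\end{figure}

\subsection{The sweep}

\begin{proof}[Proof of Proposition~\ref{prop:fence}]
We first describe $E$. Within a brick, each of the quantities $\max_{i<d}\abs{u_i}$ and $\abs{u_d}$ varies by at most $1$. Every brick in our family has a site of level greater than $r$, so $E\subseteq L_r\cup L_{r-1}$.

Call a site $v''\in E\cap L_{r-1}$ \emph{deep}. Its brick must extend from $v''$ vertically away from the equator. It must also extend outward in some coordinate $i<d$ for which $\abs{v''_i}$ is maximal. Choose such an $i$, and let $v'$ be the outward neighbor of $v''$ in that coordinate. Let $w''$ be the vertical neighbor of $v''$ away from the equator. Both $v'$ and $w''$ lie in $E\cap L_r$.

The pairs $\{v',w''\}$ for different deep sites are disjoint. Indeed, $w''$ determines $v''$. So does $v'$, because it has a unique horizontal coordinate of maximal absolute value. Finally, if the $w''$ of one deep site were the $v'$ of another, then a single brick would meet three layers.

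\smallskip
\emph{Planting the fence.} Apply \eqref{eq:split} to each site of $L_r\setminus E$, and keep the largest of the resulting terms. At the cost of a factor $2^{\abs{L_r}}$, we obtain a pair $(\Omega,S)$ with $S=\Omega\cap L_r$.

Next add to both $\Omega$ and $S$ all sites of levels $r+1$ and $r+2$ in the two middle layers $u_d=\pm\frac12$. Every neighbor of a new site in the enlarged $\Omega$ belongs to the enlarged $S$. By (R3) and (R2), the summand in which each new site is a part by itself recovers the old complex, with one factor of $z$ for each new site. So this step costs at most $\theta^{2\abs{L_{r+2}}}$.

\smallskip
\emph{Sweeping upward.} Let layer $k$ be the set of sites with $u_d=k-\frac12$. We carry out stages $k=1,\dots,r+1$. At the start of stage $k$ the following conditions hold; for $k=1$ we have just arranged them.
\begin{enumerate}
\item[(i)] In layers $1,\dots,k-1$, the pair $(\Omega,S)$ agrees with $(D_{r+2},L_{r+2})$.
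\item[(ii)] The sites of $\Omega$ that have level greater than $r$ and lie in layers $k$ and above are exactly the sites of levels $r+1$ and $r+2$ in layer $k$.
\item[(iii)] In layers $k$ and above, $S$ consists of the sites of $\Omega$ of level at least $r$. The sites of level less than $r$ that are missing from $\Omega$ in these layers are exactly the deep sites.
\item[(iv)] For each deep site in layer $k$ or above, neither $v'$ nor $w''$ is in $\Omega$.
\end{enumerate}

For each site $v'$ of level $r$ in layer $k$, choose $i<d$ with $\abs{v'_i}$ maximal, and let $v$ be its outward neighbor in that coordinate. Then $v$ has level $r+1$ and lies in $S$. Distinct sites $v'$ give distinct sites $v$, as above.

Process these pairs one at a time. If $v'$ was chosen for a deep site $v''$, apply Lemma~\ref{lem:step}(b) and keep the larger term. Otherwise apply Lemma~\ref{lem:step}(a). Then, for each site $v$ of level $r+1$ in layer $k$ that has not been used, apply Lemma~\ref{lem:cap} to $(\Omega,S-v)$ with the single set $\{v\}$. This adds $v^+$ to $\Omega$ and moves the fence from $v$ to $v^+$.

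We check the hypotheses. The sites $w$ and $w'$ lie in layer $k+1$ and have levels $r+2$ and $r+1$. By (ii), neither they nor the sites above them are in $\Omega$ when their turn comes. Their horizontal neighbors have level at least $r$. Throughout the stage, every site of $\Omega$ of level at least $r$ in layer $k+1$ lies in $S$, since each site added to that layer is also added to $S$. So $w$ and $w'$ are clear, and the same applies to $v^+$ for an unused $v$. The other hypotheses of Lemma~\ref{lem:step} follow from (iii) and (iv).

At the end of the stage, layer $k$ contains all its sites of level at most $r+2$, and only those of level $r+2$ remain in $S$. Layer $k+1$ has gained all its sites of levels $r+1$ and $r+2$, together with some of the sites $w''$, and all of these are in $S$. Condition (iv) persists because the pairs $\{v',w''\}$ are disjoint. Thus (i)--(iv) hold for $k+1$.

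\smallskip
After stage $r+1$, the upper half of $(\Omega,S)$ agrees with $(D_{r+2},L_{r+2})$, and the lower half is unchanged. Sweep downward in the same way. In all we make one move for each site of $L_{r+1}$, at a cost of at most $5\theta^4$ per move. The total cost is at most
\[2^{\abs{L_r}}\,\theta^{2\abs{L_{r+2}}}\,(5\theta^4)^{\abs{L_{r+1}}}\le(10\,\theta^6)^{\abs{L_{r+2}}}.\qedhere\]
\end{proof}

\section{Main proof}\label{sec:proof}

We first define $\F$ and $s$. A \textit{\textbf{block}} is a triple $\alpha=(r,n,j)$ such that the coefficient $b_\alpha$ of $z^nt^j$ in $Z_r$ is nonzero. Write
\[A_\alpha=A_r,\qquad h_\alpha=\abs{D_r}-n,\qquad j_\alpha=j,\qquad\sigma_\alpha=\log\bigl((2/3)^{\abs{L_r}}\,b_\alpha\bigr).\]
So $h_\alpha$ is the number of holes. Let $\mathcal H\subset\mathbb R^3$ be the convex hull of the point $(1,0,0)$, which represents the full box, and the points
\[u_\alpha=\Bigl(1-\frac{h_\alpha}{A_\alpha},\ \frac{j_\alpha}{A_\alpha},\ \frac{\sigma_\alpha}{A_\alpha}\Bigr).\]
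Let $\F$ be the closure of the projection of $\mathcal H$ to the first two coordinates, and set
\begin{align*}
s(x,y)&=\sup\{\sigma:(x,y,\sigma)\in\mathcal H\},\\
\Phi(z,t)&=\sup_{(x,y,\sigma)\in\mathcal H}(\sigma+x\log z+y\log t).
\end{align*}

A brick of dimension $k$ has at least $k+1$ sites, so $0\le j_\alpha\le h_\alpha\le A_\alpha$ and $\F\subseteq[0,1]^2$. A brick is determined by its coordinatewise greatest site and its set of directions. Hence $b_\alpha\le(2^d+1)^{\abs{D_r}}$, and the third coordinate is bounded above on $\mathcal H$. The interior of $\F$ lies in the projection of $\mathcal H$, by convexity. So $s$ is finite and concave on $\inter\F$, and therefore continuous there. The formula for $\Phi$ agrees with the one in Theorem~\ref{thm:pressure}, since every point of $\mathcal H$ is a limit of points of $\mathcal H$ lying over $\inter\F$, provided that this interior is nonempty.

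To see that it is, we single out two blocks $\alpha_1,\alpha_2$ with $r=1$. They come from partitions of $D_1$ into single sites and one brick of dimension $1$ or $2$, so
\begin{equation}\label{eq:small}
(h_{\alpha_1},j_{\alpha_1})=(1,1),\qquad(h_{\alpha_2},j_{\alpha_2})=(3,2).
\end{equation}
These vectors form a basis of $\mathbb Z^2$. In particular, the projections of $u_{\alpha_1}$, $u_{\alpha_2}$, and $(1,0,0)$ are not collinear.

The first of our two main lemmas gives the upper bound. Its error term is uniform in $z$ and $t$, which is what will force homology to vanish outside $\F$. Put $\Lambda=1+\abs{\log z}+\abs{\log t}$, and note that $\Phi=O(\Lambda)$.

\begin{lemma}\label{lem:upper}
If the shortest side $p$ of $B$ is larger than a constant depending only on $d$, then for all $z,t>0$,
\[\abs B^{-1}\log P_B(z,t)\le\Phi(z,t)+O(\Lambda p^{-1/3}).\]
\end{lemma}

\begin{proof}
Let $r\ge3$, and place $m$ $r$-tiles in $B$ as in \eqref{eq:pack}. Each contains a copy of $D_{r-2}$. Call a brick \emph{external} if it lies in none of these copies. Every external brick contains one of the $N$ sites of $B$ outside the copies. By \eqref{eq:volume} and \eqref{eq:pack},
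\[N=O\bigl(\abs B(r^{-1/2}+r/p)\bigr).\]

Filter $K(B)$ by the number of sites covered by external bricks. Halving an external brick lowers this number, and halving any other brick preserves it. So the associated graded complex is a direct sum over the possible sets $\mathcal Q$ of disjoint external bricks. By (R2), the summand for $\mathcal Q$ has
\[P=\prod_{Q\in\mathcal Q}zt^{\dim Q}\cdot\prod_{k=1}^m[D_{r-2}\setminus E_k],\]
where $E_k$ is the part of the $k$th copy covered by $\mathcal Q$. Proposition~\ref{prop:fence} applies to each $E_k$. Each site lies in $3^d$ bricks, so (R1) gives
\[P_B\le(1+3^d\theta^{d+1})^N\bigl((10\,\theta^6)^{\abs{L_r}}Z_r\bigr)^m.\]
Since $\log\theta\le\Lambda$, we get
\begin{equation}\label{eq:cut}
\log P_B\le m\log Z_r+O\bigl(\Lambda\abs B(r^{-1/2}+r/p)\bigr).
\end{equation}

For a block $\alpha=(r,n,j)$, the definition of $\Phi$ gives
\[\log(b_\alpha z^nt^j)\le A_r\Phi+\abs{L_r}\log\tfrac32-(A_r-\abs{D_r})\log z.\]
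There are at most $(\abs{D_r}+1)^2$ blocks with this value of $r$, so
\begin{equation}\label{eq:Zr}
\log Z_r\le A_r\Phi+O(\Lambda r^{d-1/2}).
\end{equation}
Combine \eqref{eq:cut}, \eqref{eq:Zr}, and \eqref{eq:pack}, and take $r=\lceil p^{2/3}\rceil$.
\end{proof}

The second lemma gives the lower bound, at exactly the prescribed values of $n$ and $j$.

\begin{lemma}\label{lem:lower}
In the setting of Theorem~\ref{thm:main}(a),
\[\liminf_{i\to\infty}\frac1{\abs{B_i}}\log\frac{\dim H_{j_i}[C(n_i;B_i)]}{n_i!}\ge s(x,y).\]
\end{lemma}

\begin{proof}
Let $\sigma<s(x,y)$. We claim that there is a finite convex combination
\[c_0(1,0,0)+\sum_\alpha c_\alpha u_\alpha=(x,y,\sigma'),\qquad\sigma'>\sigma,\]
in which $c_0$, $c_{\alpha_1}$, and $c_{\alpha_2}$ are positive. Let $(x_0,y_0,\sigma_0)$ be the average of $(1,0,0)$, $u_{\alpha_1}$, and $u_{\alpha_2}$. Write $(x,y)=(1-\varepsilon)(x',y')+\varepsilon(x_0,y_0)$. For small $\varepsilon>0$, the point $(x',y')$ lies in $\inter\F$, and $(1-\varepsilon)s(x',y')+\varepsilon\sigma_0>\sigma$ by continuity. Choosing a point of $\mathcal H$ over $(x',y')$ with height close to $s(x',y')$ proves the claim. Discard the blocks with $c_\alpha=0$.

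Write $V=\abs{B_i}$, and start with $m_\alpha=\lfloor c_\alpha V/A_\alpha\rfloor$. The equations
\[\sum_\alpha m_\alpha h_\alpha=V-n_i,\qquad\sum_\alpha m_\alpha j_\alpha=j_i\]
hold up to integer errors of size $o(V)$. By \eqref{eq:small}, we can make them exact by changing $m_{\alpha_1}$ and $m_{\alpha_2}$ by $o(V)$. For large $i$ these two numbers stay positive.

Since $c_0>0$, for some fixed $\delta>0$ the box $B_i$ contains nonoverlapping slabs of volumes $(c_\alpha+\delta+o(1))V$, one for each $\alpha$. We take these to be boxes with all sides tending to infinity. By \eqref{eq:pack}, for large $i$ the slab for $\alpha=(r,n,j)$ holds $m_\alpha$ $r$-tiles with disjoint interiors.

Apply Lemma~\ref{lem:glue} to all of these tiles, and take the term corresponding to $\alpha$ from each factor of type $\alpha$. The product of these terms has $V-\sum_\alpha m_\alpha h_\alpha=n_i$ bricks and degree $j_i$. Therefore
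\[\log\frac{\dim H_{j_i}[C(n_i;B_i)]}{n_i!}\ge\sum_\alpha m_\alpha\sigma_\alpha=\sigma'V+o(V).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a), Lemma~\ref{lem:lower} gives the lower bound. The concave function $s$ has a supporting plane at the interior point $(x,y)$. So there are $z,t>0$ with $\Phi(z,t)=s(x,y)+x\log z+y\log t$. For this choice, the inequality
\[\frac{\dim H_{j_i}[C(n_i;B_i)]}{n_i!}\le z^{-n_i}t^{-j_i}P_{B_i}(z,t)\]
and Lemma~\ref{lem:upper} give the matching upper bound.

For (b), choose $\lambda,\mu$ with $\abs\lambda+\abs\mu=1$ such that
\[\lambda x+\mu y>\omega:=\max_{(x',y')\in\F}(\lambda x'+\mu y').\]
Suppose that $H_j[C(n;B)]\ne0$, where $B$ has a large shortest side $p$. Keep $B$ fixed, and apply Lemma~\ref{lem:upper} with $z=e^{\tau\lambda}$ and $t=e^{\tau\mu}$. Then $\Phi(z,t)\le\tau\omega+O(1)$, while $P_B\ge z^nt^j/n!$. Dividing by $\tau$ and letting $\tau\to\infty$ gives
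\[(\lambda n+\mu j)/\abs B\le\omega+O(p^{-1/3}).\]
This fails for $(n,j,B)=(n_i,j_i,B_i)$ once $i$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pressure}]
Lemma~\ref{lem:upper} bounds the upper limit of $\abs B^{-1}\log P_B$ by $\Phi$. For the lower limit, apply Lemma~\ref{lem:glue} with no tiles, or with the tiles of \eqref{eq:pack} and a single block $\alpha$. This bounds the lower limit from below by the value of $\sigma+x\log z+y\log t$ at $(1,0,0)$ or at $u_\alpha$. The supremum of these values is $\Phi$.

The function $\Phi$ is continuous and nondecreasing in $z$. The empty and full boxes give $\Phi\ge\max\{0,\log z\}$. It remains to show that $\Phi=0$ for small $z$. We use the apex idea of \cite{ABKMS}.

The \emph{apex} of a brick is its coordinatewise greatest site. Filter $K(B)$ by the sum of all coordinates of all apexes. The associated graded complex has one summand for each tuple of apexes. Call an apex $a$ \emph{supported} if it lies in the first slice of $B$ perpendicular to $e_1$, or if there is another apex $a'$ with $a'_1=a_1-1$ and $\lVert a'-a\rVert_\infty=1$.

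Suppose that $a$ is not supported and that its brick is one site thick in the first coordinate. Then the brick can be doubled in direction $-e_1$, since any brick in the way would have an apex $a'$ as above. This doubling is a contraction of the summand. So only the tuples in which every apex is supported contribute to $P_B$. The summand for each such set of $n$ apexes, taken with all its labelings, contributes at most $\eta^n$, where $\eta=z(1+t)^d$.

Assign to each apex outside the first slice a supporting apex as its parent. This gives a forest rooted in the first slice, in which each vertex has $\nu=3^{d-1}$ possible positions for children. The generating functions for possibly empty trees of bounded height satisfy $F_0=1$ and $F_{k+1}=1+\eta F_k^\nu$. If $\eta\le2^{-\nu}$, then $F_k\le2$ for all $k$. The first slice has at most $\abs B/p$ sites, so $P_B\le2^{\abs B/p}$. Hence $\Phi(z,t)=0$ whenever $z(1+t)^d\le2^{-\nu}$.
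\end{proof}

Letting $p\to\infty$ in \eqref{eq:cut} and comparing with \eqref{eq:Zr} shows that
\[\Phi(z,t)=A_r^{-1}\log Z_r(z,t)+O(\Lambda r^{-1/2}).\]
So the pressure can be computed to any prescribed accuracy from the homology of one finite complex $W_r$.

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item Find the upper boundary of $\F$ in closed form. Theorem~\ref{thm:main} says nothing about sequences that converge to the boundary of $\F$, and we do not know whether $\F$ and $s$ depend on the coefficient field.

\item Determine the order of the transition in Theorem~\ref{thm:pressure}. When $t$ is small, it should be favorable for the holes to gather into one large void, which suggests the following.
\begin{conjecture}
For all sufficiently small $t$, the function $\Phi(\,\cdot\,,t)$ is not differentiable at $z_c$.
\end{conjecture}

\item Prove the analogue of Theorem~\ref{thm:main} for unlabeled cubes. The cutting and fencing arguments do not depend on labels, but the $0$-cycles $g\phi-\phi$ in Lemma~\ref{lem:glue} do.

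\item Prove the analogue for round disks. Our method uses the fact that a cut leaves only exponentially many boundary conditions in terms of its length. For disks the boundary conditions form a continuum, so a replacement for Proposition~\ref{prop:fence} would be needed.
\end{enumerate}

\begin{thebibliography}{ABKMS23}

\bibitem[Abr00]{Abrams} A. Abrams, \emph{Configuration spaces and braid groups of graphs}, Ph.D. thesis, University of California, Berkeley, 2000.

\bibitem[Ada13]{Adamaszek} M. Adamaszek, \emph{Special cycles in independence complexes and superfrustration in some lattices}, Topology Appl. \textbf{160} (2013), 943--950.

\bibitem[ABKMS23]{ABKMS} H. Alpert, U. Bauer, M. Kahle, R. MacPherson, and K. Spendlove, \emph{Homology of configuration spaces of hard squares in a rectangle}, Algebr. Geom. Topol. \textbf{23} (2023), 2593--2626.

\bibitem[AKM21]{AKM21} H. Alpert, M. Kahle, and R. MacPherson, \emph{Configuration spaces of disks in an infinite strip}, J. Appl. Comput. Topol. \textbf{5} (2021); arXiv:1908.04241.

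\bibitem[AKM24]{AKM24} H. Alpert, M. Kahle, and R. MacPherson, \emph{Asymptotic Betti numbers for hard squares in the homological liquid regime}, Int. Math. Res. Not. (2024); arXiv:2207.13139.

\bibitem[Arn69]{Arnold} V. I. Arnold, \emph{The cohomology ring of the colored braid group}, Math. Notes \textbf{5} (1969), 138--140.

\bibitem[Dia09]{Diaconis} P. Diaconis, \emph{The Markov chain Monte Carlo revolution}, Bull. Amer. Math. Soc. \textbf{46} (2009), 179--205.

\bibitem[FF10]{FF} M. Farber and V. Fromm, \emph{Telescopic linkages and topological approach to phase transitions}, arXiv:1010.1388.

\bibitem[GKW26]{GKW} J. Gonz\'alez, M. Kahle, and N. Wawrykow, \emph{The 15 Puzzle and homological stability in the space direction}, arXiv:2602.21300.

\bibitem[JS79]{JS} W. W. Johnson and W. E. Story, \emph{Notes on the ``15'' puzzle}, Amer. J. Math. \textbf{2} (1879), 397--404.

\bibitem[Jon06]{Jonsson} J. Jonsson, \emph{Hard squares with negative activity and rhombus tilings of the plane}, Electron. J. Combin. \textbf{13} (2006), R67.

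\bibitem[Kas08]{Kastner} M. Kastner, \emph{Phase transitions and configuration space topology}, Rev. Mod. Phys. \textbf{80} (2008), 167--187.

\bibitem[PWZ26]{PWZ} M. Pham, N. Wawrykow, and J. Zweiback, \emph{The first homology of square-section braid groups}, arXiv:2610.12633.

\bibitem[Rue69]{Ruelle} D. Ruelle, \emph{Statistical mechanics: rigorous results}, W. A. Benjamin, 1969.

\bibitem[YL52]{YL} C. N. Yang and T. D. Lee, \emph{Statistical theory of equations of state and phase transitions. I. Theory of condensation}, Phys. Rev. \textbf{87} (1952), 404--409.

\end{thebibliography}

\end{document}
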